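\documentclass[12pt, a4paper]{amsproc}
\usepackage{amsmath,amssymb,anysize,times}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\Sz{{\rm Sz}}
\def\GF{{\rm GF}}
\def\Aut{{\rm Aut}}
\def\Out{{\rm Out}}
\def\SL{{\rm SL}}
\def\PSL{{\rm PSL}}
\def\PSU{{\rm PSU}}
\def\PSp{{\rm PSp}}
\def\PGL{{\rm PGL}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\title[Point regular groups and classical parameters]{On point regular groups of generalized quadrangles with classical parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite generalized quadrangle has classical parameters if its order is $(u,u)$, $(u,u^2)$, $(u^2,u)$, $(u^2,u^3)$ or $(u^3,u^2)$ for an integer $u>1$. We prove that no group of automorphisms acts regularly on the points of a generalized quadrangle of order $(u,u)$, $(u^2,u^3)$ or $(u^3,u^2)$. Feng and Ott had proved this for order $(u,u)$ with $u$ even, and the first two cases settle problems raised by Swartz. Together with a theorem of Yoshiara, the result shows that among classical parameters only $(u,u^2)$ allows a point regular group; for that family examples are known.
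\end{abstract}

\maketitle

\section{Introduction}

A \textit{generalized quadrangle of order} $(s,t)$ is a finite geometry with $s+1$ points on each line and $t+1$ lines through each point, in which two points share at most one line and a point off a line is collinear with exactly one point of that line. It is \textit{thick} if $s,t>1$, and it has \textit{order} $s$ if $s=t$. We say that it has \textit{classical parameters} if $(s,t)$ is one of
\[(u,u),\quad (u,u^2),\quad (u^2,u),\quad (u^2,u^3),\quad (u^3,u^2)\]
for an integer $u>1$, which need not be a prime power. Our reference for the general theory is \cite{fgq}. A group of automorphisms is \textit{point regular} if it is transitive on points and only the identity fixes a point.

The study of point regular groups began with Ghinelli \cite{ghinelli}, who conjectured that a quadrangle of even order $s$ has none. Yoshiara \cite{yoshiara} developed general tools for the case $\gcd(s,t)>1$ and excluded the order $(u^2,u)$. Bamberg and Giudici \cite{BG} showed that $Q(5,2)$ and $Q(5,8)$, of orders $(2,4)$ and $(8,64)$, are the only thick classical quadrangles with a point regular group. In contrast, quadrangles of order $(q-1,q+1)$ supply a great variety of such groups \cite{BG,FengLi}. Swartz \cite{swartz} proved that a point regular group has no nonabelian minimal normal subgroup if the order is $(u^2,u^3)$, or if it is $(s,s)$ with $s$ odd and $3\nmid s+1$, and he raised the problem of excluding these orders altogether. He also conjectured that no group is regular on both the points and the lines of a thick quadrangle. That conjecture follows from Ghinelli's, which was proved independently by Feng \cite{feng} and Ott \cite{ott}. See \cite{DiFeng} for a recent summary.

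Here we solve both of Swartz's problems, with no hypothesis on the prime $3$, and we also treat the order $(u^3,u^2)$.

\begin{thm}\label{thm:main}
Let $u>1$ be an integer. A generalized quadrangle of order $(u,u)$, $(u^2,u^3)$ or $(u^3,u^2)$ has no point regular group of automorphisms.
\end{thm}

With Yoshiara's theorem this gives the following. The quadrangles $Q(5,2)$ and $Q(5,8)$ show that the remaining family cannot be excluded.

\begin{cor}\label{cor:main}
If a generalized quadrangle with classical parameters $(s,t)$ has a point regular group of automorphisms, then $t=s^2$.
\end{cor}

Benson's lemma \cite{benson} determines, modulo $s+t$, how many points a fixed-point-free automorphism maps to collinear points. Our starting point is that in a point regular group this number can often be determined exactly.

\begin{thm}\label{thm:exact}
Let $G$ be a point regular group of a generalized quadrangle of order $(s,t)$, and let $g\in G$ have order divisible by a prime $p$ with $p\nmid s+t$. The number of points collinear with their image under $g$ is $st+1$ if $p\mid st+1$, and is $(s+1)(t+1)$ if $p\mid s+1$.
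\end{thm}

The idea of working modulo primes that do not divide $s+t$ is due to Ott \cite{ott}. It was extended to partial difference sets by Nelson and Swartz \cite{NS}, who use it to compute intersections with conjugacy classes with the help of linear characters of $G$. See also Ishida \cite[Proposition 4.4]{ishida} for a related result on automorphisms of prime order of strongly regular graphs. We deduce Theorem \ref{thm:exact} from a standard property of projective modules, so that no normal subgroup of $G$ is needed. One consequence is a short new proof of the theorem of Feng and Ott.

Section \ref{sect:background} collects known results, and Section \ref{sect:exact} proves Theorem \ref{thm:exact} and its consequences. Sections \ref{sect:ss}, \ref{sect:23} and \ref{sect:32} deal with the three orders in Theorem \ref{thm:main}, which is the union of Theorems \ref{thm:ss}, \ref{thm:23} and \ref{thm:32}. The full classification of finite simple groups is used only for order $s\equiv 3\pmod 4$ and for order $(u^3,u^2)$. No computer calculation is required.

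\section{Background}\label{sect:background}

\subsection{Group theory}

For a set $\sigma$ of primes, $n_\sigma$ is the largest divisor of $n$ whose prime factors lie in $\sigma$, and $\sigma'$ is the complementary set. An element is \textit{$\sigma$-singular} if some prime of $\sigma$ divides its order. We write $F(G)$ for the Fitting subgroup and $E(G)$ for the product of the components of $G$; the subgroup $F(G)E(G)$ contains its own centralizer \cite{Aschbacher}. We use the odd order theorem, Burnside's normal complement theorem, and Frobenius' theorem that the number of $\sigma$-elements of $G$, counting the identity, is a multiple of $|G|_\sigma$.

\begin{lem}[\cite{Glauberman,GLS,suzuki}]\label{lem:suz}
A nonabelian simple group of order coprime to $3$ is a Suzuki group $\Sz(q)$ with $q=2^f\ge 8$. This group has order $q^2(q-1)(q^2+1)<q^5$, its outer automorphism group has order $f$, and its Schur multiplier is a $2$-group. It contains a Frobenius group with elementary abelian kernel of order $q$ and cyclic complement of order $q-1$.
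\end{lem}

We count the Tits group as sporadic, and we write $\PSL_k^\epsilon(q)$ for $\PSL_k(q)$ if $\epsilon=1$ and for $\PSU_k(q)$ if $\epsilon=-1$.

\begin{lem}\label{lem:lie}
Let $S$ be a simple group of Lie type over $\GF(q)$, where $q=r^f$ and $r$ is prime.
\begin{itemize}
\item[(i)] If $S$ is not $\PSL_2(q)$ and $\sigma$ is a set of primes greater than $3$, then $|\Aut(S)|_\sigma\,|S|_{\sigma'}\le |S|_r^3$.
\item[(ii)] If $r\ge 7$, then $|\Aut(S)|<|S|_r^4$.
\item[(iii)] Let $S$ be $\PSL_2(q)$ or $\PSL_3^\epsilon(q)$, let $S\le X\le\Aut(S)$, and let $p>3$ be a prime dividing $|X:S|$. Then $|X:S|_p$ divides $f$, and some element of order $p$ in $X$ has centralizer of order divisible by $3$ and by $r$.
\item[(iv)] If $r\ge5$ and $S$ is not $\PSL_2(q)$ or $\PSL_3^\epsilon(q)$, then some element of order $r$ has centralizer of order divisible by $4$.
\end{itemize}
\end{lem}

\begin{proof}
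We use the standard facts in \cite[Chapters 2 and 3]{GLS}. Let $S^*$ be the group of inner-diagonal automorphisms, so that $|\Aut(S):S^*|$ divides $6f$. The order formulae give $|S^*|\le|S|_r^{D/N}$, where $D$ is the dimension and $N$ the number of positive roots of the ambient algebraic group. We always have $D/N\le3$, which gives (ii). Outside type $A_1$ we have $D/N\le 8/3$ and $|S|_r\ge 4^f\ge f^3$, which gives (i). In (iii), $X$ contains a field automorphism of order $p$, and this centralizes the subgroup defined over the prime field. In (iv), a long root subgroup commutes with a subgroup $\SL_2$ or $\PSL_2$ over an extension of $\GF(q)$.
\end{proof}

\begin{lem}[{\cite{isaacs}}]\label{lem:orbit}
If a nontrivial $r$-group $R$ acts faithfully by automorphisms on a group of order coprime to $r$, then it has an orbit of length greater than $|R|^{1-1/r}$.
\end{lem}

\subsection{Generalized quadrangles}

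For the rest of the paper, $G$ is a point regular group of a generalized quadrangle of order $(s,t)$, so $|G|=(s+1)(st+1)$. We write $P\sim Q$ for distinct collinear points. Fix a point $P_0$ and put
\[\Delta=\{g\in G: P_0^g\sim P_0\},\qquad \alpha(g)=|\{P:P^g\sim P\}|.\]
The set $\Delta$ is closed under inversion and does not contain $1$.

The adjacency matrix $A$ of the collinearity graph has eigenvalues $s(t+1)$, $s-1$ and $-t-1$, the first being simple. Let $\chi$ and $\psi$ be the characters of $G$ on the rational eigenspaces for $s-1$ and $-t-1$, respectively. They are integer valued, and $1+\chi+\psi$ is the regular character. By \cite[1.2.2]{fgq},
\[\psi(1)=\frac{s^2(st+1)}{s+t}.\]
The next lemma is due to Benson \cite{benson} and Yoshiara \cite{yoshiara}; we include its short proof.

\begin{lem}\label{lem:yoshiara}
Let $1\ne g\in G$ and $d=\gcd(s,t)$.
\begin{itemize}
\item[(i)] $\alpha(g)=|C_G(g)|\,|g^G\cap\Delta|=st+1-(s+t)\psi(g)$.
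\item[(ii)] If $d>1$, then $g^G$ meets $\Delta$, and $d$ divides $|g^G\setminus\Delta|$.
\item[(iii)] If $H\le G$ and $H\setminus\{1\}\subseteq\Delta$, then $|H|$ divides $s+1$. When $d>1$, this applies if every element of $H$ has at most $d$ conjugates in $G$, and in particular if $H$ is normal of order at most $d+1$.
\end{itemize}
\end{lem}

\begin{proof}
We have $P_0^{xg}\sim P_0^x$ if and only if $xgx^{-1}\in\Delta$. Also, $\alpha(g)$ is the trace of $gA$, which is $s(t+1)+(s-1)\chi(g)-(t+1)\psi(g)$, and $\chi(g)=-1-\psi(g)$. This proves (i). Part (ii) follows from $\alpha(g)\equiv|G|\equiv1\pmod d$ and $|g^G|\alpha(g)=|G||g^G\cap\Delta|$. In (iii), if $H\neq1$, then the points of $P_0^H$ are pairwise collinear, so they lie on a unique line, and $H$ acts semiregularly on the points of that line. The last sentence follows from (ii).
\end{proof}

\section{Character values in a point regular group}\label{sect:exact}

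Let $\pi_0$ be the set of primes dividing both $|G|$ and $s+t$. Among the primes not dividing $s+t$, let $\pi_1$ consist of those dividing $s+1$, and $\pi_2$ of those dividing $st+1$. Since
\begin{equation}\label{eq:diff}
(s+1)(t+1)=(st+1)+(s+t),
\end{equation}
these three sets partition the prime divisors of $|G|$. Note that $2\notin\pi_2$. By Lemma \ref{lem:yoshiara} (i), Theorem \ref{thm:exact} is equivalent to the following statement.

\begin{prop}\label{prop:psi}
If $g$ is $\pi_1$-singular, then $\psi(g)=-1$. If $g$ is $\pi_2$-singular, then $\psi(g)=0$.
\end{prop}

\begin{proof}
The projection onto the eigenspace of an eigenvalue $\theta$ of $A$ is $\prod_{\theta'\ne\theta}(A-\theta'I)/(\theta-\theta')$. If a prime $p$ divides neither denominator, then this is an idempotent endomorphism of the permutation module over the $p$-adic integers $\mathbb Z_p$. That module is free over $\mathbb Z_pG$, since $G$ is regular. The image is therefore projective, and the character of a projective $\mathbb Z_pG$-module vanishes on $p$-singular elements \cite[Section 16.2]{serre}.

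For $\theta=s-1$ the denominators are, up to sign, $st+1$ and $s+t$. For $\theta=-t-1$ they are $(s+1)(t+1)$ and $s+t$. By \eqref{eq:diff}, $\chi=-1-\psi$ vanishes on $\pi_1$-singular elements, and $\psi$ vanishes on $\pi_2$-singular elements.
\end{proof}

\begin{cor}\label{cor:basic}
The following hold.
\begin{itemize}
\item[(i)] No element of $G$, or of a quotient of $G$, is both $\pi_1$-singular and $\pi_2$-singular. In particular, $|G|_{\pi_2}$ divides $|g^G|$ if $g$ is $\pi_1$-singular.
\item[(ii)] If $g$ is $\pi_2$-singular, then $|C_G(g)|$ divides $st+1$.
\item[(iii)] If $Y$ is a set of nontrivial $\pi_2$-elements closed under conjugation and inversion, then $2(s+1)$ divides $|Y|$.
\item[(iv)] If $M$ is normal in $G$ and $\{i,j\}=\{1,2\}$, then $|M|_{\pi_i}\equiv1\pmod{|G:M|_{\pi_j}}$.
\end{itemize}
\end{cor}

\begin{proof}
Parts (i) and (ii) follow at once from Proposition \ref{prop:psi} and Lemma \ref{lem:yoshiara} (i). The same results give $|g^G|=(s+1)|g^G\cap\Delta|$ for $\pi_2$-singular $g$, so $|Y|=(s+1)|Y\cap\Delta|$ in (iii). Inversion has no fixed point on $Y\cap\Delta$, so $|Y\cap \Delta|$ is even.

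For (iv), let $R$ be a Sylow $p$-subgroup of $M$ with $p\in\pi_i$. By (i), every $\pi_j$-subgroup of $N_G(R)$ is semiregular on $R\setminus\{1\}$. Since $G=MN_G(R)$, we get $|R|\equiv1\pmod{|G:M|_{\pi_j}}$. Now multiply over $p$.
\end{proof}

For involutions we have an inequality, which comes from the geometry.

\begin{lem}\label{lem:involution}
If $\gcd(s,t)>1$ and $z\in G$ is an involution, then $\psi(z)\le-1$.
\end{lem}

\begin{proof}
We have $P\sim P^z$ exactly when $P$ lies on a line fixed by $z$. Since $z$ fixes no point, its fixed lines are pairwise disjoint, and every other line is disjoint from its image. Thus $\alpha(z)=(s+1)L$, where $L$ is the number of fixed lines. By Lemma \ref{lem:yoshiara} there is a fixed line $\ell$, and so $s+1$ is even.

Choose $P$ on $\ell$, and let $\ell'\ne\ell$ be a line through $P$. Map each point $Q$ of $\ell'$ to the unique point of $\ell'$ collinear with $Q^z$. This map is its own inverse and fixes $P$. As $s+1$ is even, it fixes a second point, so $\ell'$ meets a fixed line other than $\ell$. The $t$ choices of $\ell'$ give distinct fixed lines, because there are no triangles. Hence $L\ge t+1$, and the result follows from Lemma \ref{lem:yoshiara} (i) and \eqref{eq:diff}.
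\end{proof}

\begin{lem}\label{lem:complement}
Suppose that $\gcd(s,t)>1$, that $\pi_0=\{2\}$, and that $4$ divides $|G|$.
\begin{itemize}
\item[(i)] If the order of $g$ is twice an odd number, then $\psi(g)\le0$.
\item[(ii)] If $K$ is a normal $2$-complement of $G$, then $\sum_{g\in K}\psi(g)\ne|K|$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) combines Proposition \ref{prop:psi} and Lemma \ref{lem:involution}. If equality holds in (ii), then $K$ has a one-dimensional fixed space in the rational module affording $\psi$. This space affords a character $\lambda:G\to\{\pm1\}$. Since $4$ divides $|G|$, some involution $z$ has $\lambda(z)=1$. But $|K|\lambda(z)=\sum_{g\in Kz}\psi(g)$, which is negative by (i) and Lemma \ref{lem:involution}.
\end{proof}

\section{Generalized quadrangles of order $s$ with a point regular group}\label{sect:ss}

In this section $s=t>1$. Then $\pi_1$ and $\pi_2$ are the sets of odd primes dividing $s+1$ and $s^2+1$, respectively.

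\begin{lem}\label{lem:ssnormal}
If $G$ has a nontrivial normal $\pi_2$-subgroup $N$, then $s\equiv1\pmod4$.
\end{lem}

\begin{proof}
By Corollary \ref{cor:basic} (iii), $|N|\equiv1\pmod{2(s+1)}$. So the integer $(s^2+1)/|N|$ is less than $s+1$ and is congruent to $2$ modulo $s+1$, and hence equals $2$. Thus $2(s+1)$ divides $|N|-1=(s+1)(s-1)/2$.
\end{proof}

This already yields the theorem of Feng \cite{feng} and Ott \cite{ott}.

\begin{lem}
The integer $s$ is odd.
\end{lem}

\begin{proof}
If $s$ is even, then $|G|$ is odd, so a minimal normal subgroup $N$ is a $p$-group. By Lemma \ref{lem:ssnormal}, $p\in\pi_1$, and so $|N|\le s+1$. But each nontrivial element of $N$ has at least $s^2+1$ conjugates, by Corollary \ref{cor:basic} (i).
\end{proof}

Thus $\pi_0=\{2\}$. Put
\[m=|G|_{\pi_2}=\frac{s^2+1}2,\qquad n=|G|_{\pi_2'}=2(s+1),\]
and note that $\psi(1)=sm$.

\begin{lem}\label{lem:count}
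The number of $\pi_2$-elements of $G$ is $m$ if $s\equiv1\pmod4$, and is $(s+2)m$ if $s\equiv3\pmod4$.
\end{lem}

\begin{proof}
By Frobenius' theorem the number is $km$ with $1\le k\le n$, and $km\equiv1\pmod n$ by Corollary \ref{cor:basic} (iii). If $s\equiv1\pmod4$, then $m\equiv1\pmod n$. If $s\equiv3\pmod4$, then $m\equiv s+2$ and $(s+2)^2\equiv1\pmod n$.
\end{proof}

\begin{lem}
We have $s\equiv3\pmod4$.
\end{lem}

\begin{proof}
Suppose that $s\equiv1\pmod4$, so that $|G|_2=4$. Let $K$ be the set of elements of odd order. By Proposition \ref{prop:psi} and Lemma \ref{lem:count},
\begin{equation}\label{eq:oddsum}
\sum_{g\in K}\psi(g)=sm-(|K|-m)=\frac{|G|}2-|K|.
\end{equation}
If $G$ has a normal $2$-complement, then this complement is $K$ and the sum equals $|K|$, contrary to Lemma \ref{lem:complement} (ii).

By Burnside's theorem, the Sylow $2$-subgroups are therefore four-groups, all involutions are conjugate, and the centralizer of an involution $z$ has a normal $2$-complement. Counting elements by their $2$-parts, we find that $|G:C_G(z)|\cdot|C_G(z)|/4=|G|/4$ elements have even order. So $|K|=3|G|/4$, and the sum \eqref{eq:oddsum} is negative. By Lemma \ref{lem:complement} (i), $\sum_{g\in G}\psi(g)<0$, which is impossible for a character.
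\end{proof}

By Lemma \ref{lem:count}, more than half of the elements of $G$ are now $\pi_2$-elements. Moreover, Corollary \ref{cor:basic} (ii) gives
\begin{equation}\label{eq:cent}
|C_G(x)|_{\pi_2'}\le2\quad\text{for every $\pi_2$-element $x\ne1$.}
\end{equation}

\begin{lem}\label{lem:ssAS}
The group $G$ is almost simple.
\end{lem}

\begin{proof}
Let $N$ be a minimal normal subgroup. It is not a $\pi_2$-group, by Lemma \ref{lem:ssnormal}. Suppose that it is a $\pi_2'$-group. If $|N|=2$, then each coset of $N$ contains at most one $\pi_2$-element, which gives too few. So $|N|\ge3$. By \eqref{eq:cent}, every $\pi_2$-subgroup is semiregular on the ordered pairs of distinct nontrivial elements of $N$. Hence the odd number $m$ divides $(|N|-1)(|N|-2)/2$. This forces $|N|>s+1$, so $|N|=n$ and $m$ divides $s(2s+1)$. Then $m$ divides $2s+1$. This fails for $s=3$, and for $s\ge7$ we have $m>2s+1$.

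So each simple factor of the socle of $G$ is nonabelian, of order divisible by $4$ and by a prime in $\pi_2$. By \eqref{eq:cent} there is only one factor.
\end{proof}

\begin{thm}\label{thm:ss}
A generalized quadrangle of order $s>1$ has no point regular group.
\end{thm}

\begin{proof}
Let $S$ be the socle of $G$. As groups of order $40$ are solvable, $s\ge7$. Hence
\begin{equation}\label{eq:mn}
n<m,\qquad n^2/16<m<n^2/8,\qquad 8\mid n.
\end{equation}
Every prime in $\pi_2$ is congruent to $1$ modulo $4$.

Suppose that $S$ is sporadic. Then $|\Out(S)|\le2$, and the primes congruent to $1$ modulo $4$ contribute less than $|S|^{1/2}$ to $|S|$ \cite{atlas}. So $m<n$, a contradiction. If $S=A_k$, then \eqref{eq:cent} applied to a $p$-cycle gives $k-2\le p\le k$ for all $p\in\pi_2$. So $\pi_2=\{p\}$ and $m=p\le k<n$, again a contradiction.

Thus $S$ is of Lie type over $\GF(q)$, of characteristic $r$. If $S=\PSL_2(q)$, then no prime of $\pi_2$ divides $|G:S|$, by Lemma \ref{lem:lie} (iii) and \eqref{eq:cent}. In that case $S$ contains more than half of the elements of $G$, so $G=S$.

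Suppose that $r\notin\pi_2$. The order of $S$ is even and has a prime divisor congruent to $3$ modulo $4$; for $\Sz(q)$, such a prime divides $q-1$. Hence $n\ge|S|_{\pi_2'}\ge3|S|_r$. By Lemma \ref{lem:lie} (i), or directly if $G=\PSL_2(q)$,
\[m\le|S|_r^3/|S|_{\pi_2'}\le|S|_r^2/3\le n^2/27,\]
contrary to \eqref{eq:mn}.

So $r\in\pi_2$ and $q\equiv1\pmod4$. By Lemma \ref{lem:lie} (iv), $S$ is $\PSL_3^\epsilon(q)$ or $\PSL_2(q)$. In the first case, a cyclic subgroup $Z$ of order $(q-\epsilon)/\gcd(3,q-\epsilon)$ centralizes a subgroup $\SL_2(q)$. By \eqref{eq:cent}, $|Z|_{\pi_2}=1$ and $|Z|_{\pi_2'}\le2$. Thus $S=\PSU_3(5)$, and then $m=125<n$.

Finally, let $G=\PSL_2(q)$. Its cyclic subgroups of order $(q-1)/2$ have order divisible by $4$, since $8\mid n$, so they are $\pi_2'$-groups by \eqref{eq:cent}. Its cyclic subgroups of odd order $(q+1)/2$ are $\pi_2$-groups or $\pi_2'$-groups, again by \eqref{eq:cent}. So $(m,n)$ is $(q(q+1)/2,\,q-1)$ or $(q,\,(q^2-1)/2)$, and both violate \eqref{eq:mn}.
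\end{proof}

\section{Generalized quadrangles of order $(u^2,u^3)$ with a point regular group}\label{sect:23}

In this section and the next, $u>1$ and
\[w=u+1,\qquad \Phi=\frac{u^5+1}{u+1}=u^4-u^3+u^2-u+1.\]
In both sections $\gcd(s,t)=u^2$ and $s+t=u^2w$, so $\pi_0$ is the set of primes dividing $w$. We have $\Phi\equiv5\pmod w$ and $25\nmid\Phi$, so $|G|_{\pi_2}=\Phi/\gcd(5,w)$. Modulo a prime of $\pi_2$ the residue $-u$ has order $5$, so every prime of $\pi_2$ is congruent to $1$ modulo $10$.

Now let $(s,t)=(u^2,u^3)$, so that $|G|=(u^2+1)w\Phi$. Here $\pi_1$ consists of the odd primes dividing $u^2+1$. As in \cite{swartz}, $3$ does not divide $|G|$: otherwise Lemma \ref{lem:yoshiara} would give a subgroup of order $3$ inside $\Delta\cup\{1\}$, and so $3\mid u^2+1$. In particular, $3\nmid w$ and $u\ge3$.

The treatment of components in the next proof follows Swartz \cite{swartz} in comparing class sizes with $|G|_2$.

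\begin{lem}\label{lem:23normal}
The group $G$ has an elementary abelian minimal normal subgroup $V$ of order $\Phi=p^k$, where $p\in\pi_2$ and $k$ is odd.
\end{lem}

\begin{proof}
We first show that $O_p(G)\ne1$ for some $p\in\pi_2$. For $u=4$ we have $|G|=5^2\cdot17\cdot41$, and Sylow's theorem gives this with $p=41$. Assume that $u\ne4$ and that there is no such $p$.

If $r\in\pi_1$, then $O_r(G)=1$ by Corollary \ref{cor:basic} (i), since $|G|_{\pi_2}>u^2+1$. If $r\in\pi_0$, then $|G|_r\le2w$, unless $r=5$, in which case $u\ge9$ and $|G|_r\le5w$. In either case $|G|_r\le u^2+1$, so $|O_r(G)|$ divides $u^2+1$ by Lemma \ref{lem:yoshiara} (iii). Therefore $|F(G)|\le2$, and $C_G(E(G))\le F(G)$.

Let $G$ have $c\ge1$ components. Choose one, $S$, with $S/Z(S)\cong\Sz(q)$ and $q=2^f$ minimal. Then $|S|<2q^5$ and $q^{2c}\le|G|_2\le2w$, so $u\ge31$. If $c\ge2$, then every element of $S$ has at most $2cq^5\le q^{4c}/5\le u^2$ conjugates in $G$. By Lemma \ref{lem:yoshiara} (iii), $|S|$ divides $u^2+1$, which is impossible as $4$ divides $|S|$. If $c=1$, then $u^7<|G|\le2fq^5<q^6\le8w^3$, which is also false.

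So $G$ has a minimal normal subgroup $V$ of order $p^k$ with $p\in\pi_2$. By Corollary \ref{cor:basic} (iii), $|V|\equiv1\pmod{u^2+1}$. Since
\begin{equation}\label{eq:phi}
\Phi-1=(u^2+1)u(u-1),
\end{equation}
the integer $\Phi/|V|<u^2$ is congruent to $1$ modulo $u^2+1$. Hence $|V|=\Phi$. Finally, $(2u^2-u)^2<4\Phi<(2u^2-u+1)^2$, so $\Phi$ is not a square.
\end{proof}

By Corollary \ref{cor:basic} (ii), $|C_G(V)|$ divides $w\Phi$. As $V$ is a central Sylow subgroup of $C_G(V)$, we have $C_G(V)=V\times W$, where $W$ is normal in $G$ and $|W|$ divides $w$. By Lemma \ref{lem:yoshiara} (iii), $|W|$ also divides $u^2+1$, so $|W|\le2$. Put
\[H=G/C_G(V),\qquad b=|H|_{\pi_1}=\frac{u^2+1}{\gcd(2,w)}\ge5.\]
Then $|H|=(u^2+1)w/|W|$, and $V$ is a faithful irreducible $H$-module of dimension $k$ over $\GF(p)$. By Corollary \ref{cor:basic} (i), every $\pi_1$-subgroup of $H$ is semiregular on the nonzero vectors.

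\begin{lem}\label{lem:cyclic}
The module $V$ is homogeneous for every normal subgroup of $H$. Moreover, $F(H)$ is cyclic and $O_2(H)$ consists of scalars.
\end{lem}

\begin{proof}
Suppose that a normal subgroup has $j>1$ homogeneous components. By Clifford's theorem, $j$ divides both $k$ and $|H|$, so $j\ge5$. The stabilizer $H_1$ of a component $V_1$ has index $j$, and $2|H_1|_{\pi_1}$ divides $|V_1|-1$. Hence
\[\Phi=|V_1|^j\ge\Big(1+\frac{2b}j\Big)^j\ge\Big(1+\frac{2b}5\Big)^5>10\Big(\frac{2b}5\Big)^2+10\Big(\frac{2b}5\Big)^3>4b^2>\Phi,\]
a contradiction.

An abelian normal subgroup therefore spans a field of endomorphisms of $V$, and so its order divides $\Phi-1$. As $\Phi-1\equiv4\pmod w$, it follows that $Z(O_r(H))=1$, and so $O_r(H)=1$, for odd $r\in\pi_0$. For $r\in\pi_1$, the group $O_r(H)$ has odd order and is semiregular on nonzero vectors, so it is cyclic. An irreducible $O_2(H)$-submodule has dimension a power of $2$ dividing $k$, and hence dimension $1$. By homogeneity, $O_2(H)$ consists of scalars.
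\end{proof}

\begin{lem}\label{lem:nocomp}
The group $H$ has no components.
\end{lem}

\begin{proof}
Let $S$ be a component. By Lemma \ref{lem:suz}, $Z(S)\le O_2(H)$. The scalar $-1$ has determinant $-1$ and so is not in the perfect group $S$. Hence $S\cong\Sz(q)$ for some $q=2^f\ge8$.

Let $ZC\le S$ be the Frobenius group of Lemma \ref{lem:suz}, with kernel $Z$. The group $C$ permutes the $q-1$ nontrivial characters $\lambda$ of $Z$ regularly. So the corresponding eigenspaces $V_\lambda$ are all nonzero and are permuted regularly by $C$. It follows that $C$ fixes a nonzero vector, so $q-1$ is a $\pi_1'$-number. Also, $C_H(S)$ preserves each $V_\lambda$, so
\[|C_H(S)|_{\pi_1}<|V_\lambda|\le\Phi^{1/7}<u^{4/7}.\]
Let $S$ have $c$ conjugates. Their product is direct, so $(q^2(q-1))^c\le|H|_{\pi_1'}\le2w$; in particular, $u\ge223$. Thus
\[|H:C_H(S)|_{\pi_1}\le c\,|\Aut(S)|_{\pi_1}\le cf(q^2+1)\le(q^2(q-1))^c\le2w.\]
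We conclude that $(u^2+1)/2\le b<2wu^{4/7}$, which is false for $u\ge223$.
\end{proof}

\begin{thm}\label{thm:23}
A generalized quadrangle of order $(u^2,u^3)$, $u>1$, has no point regular group.
\end{thm}

\begin{proof}
By Lemmas \ref{lem:cyclic} and \ref{lem:nocomp}, $F(H)$ is self-centralizing and spans a field whose degree over $\GF(p)$ divides $k$. The quotient $H/F(H)$ embeds in the Galois group of this field, so $|H|$ divides $k(\Phi-1)$. By \eqref{eq:phi}, $w$ divides $2ku(u-1)$, and hence $w$ divides $4k$. Now $11^k\le\Phi<w^4\le(4k)^4$ forces $k\le4$. Since $k$ is odd, $3\nmid w$ and $w\ge4$, we obtain $w=4$.

So $u=3$, $|V|=61$, $|G/V|=40$ and $\pi_0=\{2\}$. The group $H$ is cyclic and $W$ is central, so $G/V$ is abelian. Thus $G$ has a normal $2$-complement $K$ of order $305$. By Proposition \ref{prop:psi},
\[\sum_{g\in K}\psi(g)=\psi(1)-|K\setminus V|=549-244=|K|,\]
contrary to Lemma \ref{lem:complement} (ii).
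\end{proof}

\section{Generalized quadrangles of order $(u^3,u^2)$ with a point regular group}\label{sect:32}

Let $(s,t)=(u^3,u^2)$, so that $|G|=w^2(u^2-u+1)\Phi$. If $u=2$, then $|G|=27\cdot11$ and the Sylow $11$-subgroup is normal, contrary to Corollary \ref{cor:basic} (iii). So $u\ge3$. With $e_3=\gcd(3,w)$ and $e_5=\gcd(5,w)$, put
\[n=|G|_{\pi_0}=e_3e_5w^2,\qquad a=|G|_{\pi_1}=\frac{u^2-u+1}{e_3},\qquad m=|G|_{\pi_2}=\frac{\Phi}{e_5}.\]
The primes in $\pi_1$ are congruent to $1$ modulo $6$, and those in $\pi_2$ to $1$ modulo $10$. So each of $2$, $3$, $5$ that divides $|G|$ lies in $\pi_0$. Since $(u^2-u+1)^2\le\Phi$ and $a\ge7$, we have
\begin{equation}\label{eq:am}
a^2\le5m,\qquad a<m.
\end{equation}

\begin{lem}\label{lem:divisor}
No divisor $m_1>1$ of $m$ is congruent to $1$ modulo $a$.
\end{lem}

\begin{proof}
Suppose that $m_1=1+ja$. Since $m_1\equiv1\pmod{10}$ and $a$ is coprime to $10$, we have $10\mid j$. Write $e=e_3$. As $\Phi=eau^2-(u-1)$, there is an integer $k\ge1$ with $\Phi/m_1=ka-(u-1)$. Multiplying out gives
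\[(jk-e^2)u^2=j(k+e)(u-1)-ek,\]
and so $u<(1+e)jk/(jk-e^2)$. If $e=1$, then $u<3$. If $e=3$ and $jk=10$, then $u^2-40u+43=0$, which has no integer root. If $e=3$ and $jk\ge20$, then $u<8$, so $u=5$. But then $a=7$, and $m=521$ is a prime congruent to $3$ modulo $7$.
\end{proof}

Let $O$ be the largest normal $\pi_0$-subgroup of $G$, and let $X=G/O$.

\begin{lem}\label{lem:32AS}
The group $X$ is almost simple, and the order of its socle is divisible by a prime of $\pi_1$ and by a prime of $\pi_2$.
\end{lem}

\begin{proof}
Let $M/O$ be a minimal normal subgroup of $X$; it is not a $\pi_0$-group. We apply Corollary \ref{cor:basic} (iv). If $|M|_{\pi_2}=1$, then $1<|M|_{\pi_1}\equiv1\pmod m$, contrary to $a<m$. If $|M|_{\pi_1}=1$, then $1<|M|_{\pi_2}\equiv1\pmod a$, contrary to Lemma \ref{lem:divisor}. So each simple factor of the socle of $X$ involves primes from both sets. By Corollary \ref{cor:basic} (i) there is only one factor.
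\end{proof}

Let $S=M/O$ be the socle of $X$. Since $|S|$ is even, $u$ is odd. We claim that
\begin{equation}\label{eq:ineq}
n<50a,\qquad 2n<m,\qquad an<31m.
\end{equation}
For fixed $e_3$ and $e_5$, the ratios $n/a$, $n/m$ and $an/m$ decrease with $u$. So it suffices to check $u=3,5,9,29$, where $(n,a,m)$ is $(16,7,61)$, $(108,7,521)$, $(500,73,1181)$ and $(13500,271,136741)$, respectively.

\begin{lem}\label{lem:char}
The group $S$ is of Lie type, and its characteristic lies in $\pi_2$.
\end{lem}

\begin{proof}
If $S$ is sporadic, then the primes congruent to $1$ modulo $10$ contribute less to $|S|$ than $2$, $3$ and $5$ do \cite{atlas}. So $m<n$, contrary to \eqref{eq:ineq}.

Let $S=A_k$, so that $k\ge11$. If $k\le30$, then $m\le121<|A_{11}|_2\le n$. Hence $k\ge31$. By considering disjoint cycles and using Corollary \ref{cor:basic} (i), we see that one of $\pi_1,\pi_2$ consists of primes greater than $k/2$. The product of the primes in $(k/2,k]$ is at most $k\binom{k}{\lceil k/2\rceil}\le k2^k$. As $a<m$, we get $a\le k2^k$. But
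\[n\ge|A_k|_{\{2,3,5\}}\ge\frac{2^{k-1}}{k+1}\,3^{\lfloor k/3\rfloor}5^{\lfloor k/5\rfloor}>50k2^k\]
for $k\ge31$, contrary to \eqref{eq:ineq}.

So $S$ is of Lie type over $\GF(q)$, with $q=r^f$. Suppose that $r\notin\pi_2$. If $S$ is not $\PSL_2(q)$, then $am\le|S|_r^3/|S|_{\pi_0}$ by Lemma \ref{lem:lie} (i). For $r\in\pi_1$ we have $12\mid|S|$, so $am\le a^3/12$, contrary to \eqref{eq:am}. For $r\in\pi_0$ we have $n\ge|S|_{\pi_0}\ge3|S|_r$, since $|S|$ is divisible by $4$ and by $3$ or $5$. So $am\le n^2/27$, whereas $am>n^2/25$ by \eqref{eq:ineq}.

Now let $S=\PSL_2(q)$. If $r\in\pi_1$, then no prime of $\pi_2$ divides $|X:S|$, by Lemma \ref{lem:lie} (iii). So $m\le(q^2-1)/24<a^2/5$, contrary to \eqref{eq:am}. If $r\in\pi_0$, then some prime of $\pi_1$ divides $q-\epsilon$ for a sign $\epsilon$. Since $S$ has a cyclic subgroup of order $(q-\epsilon)/\gcd(2,q-1)$, no prime of $\pi_2$ divides $q-\epsilon$. Hence $m\le f_{\pi_2}(q+1)$ and $q(q-1)\le an$. As $m>2n\ge2q$, we have $f\ge11$. But then the inequality $q(q-1)<31f(q+1)$, which follows from \eqref{eq:ineq}, is false.
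\end{proof}

From now on $S$ is defined over $\GF(q)$, where $q=r^f$ and $r\in\pi_2$. Thus $q\equiv1\pmod{10}$ and $q\ge11^f$. Since $(q^2-1)/2$ divides $|S|$, so does $60$. Hence $30\mid w$ and $u\ge29$. We record that
\begin{equation}\label{eq:Gbounds}
|G|<(u^3+1)^{8/3},\qquad |G|_2=(u^3+1)_2^2,\qquad |G|_3<(u^3+1)_3^2.
\end{equation}

\begin{lem}\label{lem:classes}
Let $Y$ be a set of nontrivial $\pi_2$-elements of $S$, closed under inversion and under conjugation by $X$. Then $2(u^3+1)$ divides $|Y|$.
\end{lem}

\begin{proof}
We have $|O|\le n/60=w^2/4\le u^2$. By Lemma \ref{lem:yoshiara} (iii), $|O|$ divides $(u^3+1)_{\pi_0}=3w$. So $|X|\ge a(u^5+1)>u^7/4$, and $|S|_r>(u^7/4)^{1/4}$ by Lemma \ref{lem:lie} (ii). If $C_G(O)\le O$, then a Sylow $r$-subgroup of $G$ acts faithfully on $O$. Lemma \ref{lem:orbit} then gives $3w>(u^7/4)^{5/22}$, which is false for $u\ge29$.

Hence $C_G(O)O/O$ contains $S$, and $M=C_M(O)O$. So every $\pi_2$-element of $M$ centralizes $O$, and each $\pi_2$-element of $S$ is the image of exactly one $\pi_2$-element of $M$. Now apply Corollary \ref{cor:basic} (iii).
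\end{proof}

\begin{lem}\label{lem:L2}
The group $S$ is not $\PSL_2(q)$.
\end{lem}

\begin{proof}
Suppose that it is. If no prime of $\pi_2$ divides $q^2-1$, then $m\le fq$ and $(q^2-1)/2\le an<31fq$. This gives $q\le62f$, so $f\le2$ and $m\le248$. That is impossible for $u\ge29$.

So $S$ has an element $y$ whose order is a prime of $\pi_2$ dividing $q-\epsilon$, for a sign $\epsilon$. The class $y^S$ has size $q(q+\epsilon)$, and it is invariant under inversion and under $\PGL_2(q)$. Hence $|y^X|=jq(q+\epsilon)$, where $j\le f$ and $j\le|X:S|$. As $r\nmid u^3+1$, Lemma \ref{lem:classes} gives $u^3+1\le j(q+1)/2$. From $j|S|\le|G|$ and \eqref{eq:Gbounds} we obtain
\[q(q-1)<\big(j(q+1)/2\big)^{5/3}.\]
But $j\le f\le q^{1/5}$, so the right side is less than $q^{1/3}(q-1)^{5/3}<q(q-1)$.
\end{proof}

\begin{lem}\label{lem:L3}
The group $S$ is not $\PSL_3^\epsilon(q)$.
\end{lem}

\begin{proof}
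Suppose that it is, and put $h=q^2+\epsilon q+1<1.1q^2$ and $d=\gcd(3,q-\epsilon)$. As $q\ge11$, we have $|G|\ge|S|>0.33q^8$. As $u\ge29$, we have $|G|/a^4=81w^2\Phi/(u^2-u+1)^3<93$. Hence $a>q^2/4.1>q+1$.

No prime of $\pi_1$ divides $|X:S|$, by Lemma \ref{lem:lie} (iii). None divides $q-\epsilon$, since a transvection has centralizer of order $q^3(q-\epsilon)/d$ in $S$. So $a$ divides $(q+\epsilon)h$, and some prime of $\pi_1$ divides $h$.

Suppose that a prime of $\pi_1$ also divides $q+\epsilon$. Since $S$ has cyclic subgroups of orders $h/d$ and $(q^2-1)/d$, Corollary \ref{cor:basic} (i) gives $|S|_{\pi_2}=q^3$, so $m\le fq^3$. By \eqref{eq:ineq}, $0.33q^8<|G|<31m^2\le31f^2q^6$, contrary to $q\ge11f$.

Therefore $a$ divides $h$. The quotient is odd and less than $5$, so $u^2-u+1=3a$ equals $h$ or $3h$. In the first case $q$ divides $u(u-1)$; this contradicts \eqref{eq:phi}, because $q\mid\Phi$. In the second case $q$ divides $(u-2)w$, so $u\equiv2$ and $\Phi\equiv11\pmod q$. Thus $q=11$ and $u^2-u+1\le399$, contrary to $u\ge29$.
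\end{proof}

\begin{thm}\label{thm:32}
A generalized quadrangle of order $(u^3,u^2)$, $u>1$, has no point regular group.
\end{thm}

\begin{proof}
By Lemmas \ref{lem:L2} and \ref{lem:L3}, the ambient algebraic group of $S$ is not of type $A_1$ or $A_2$. Since $r\ge11$, $S$ is not a Suzuki or Ree group. Let $Y$ be the set of long root elements of $S$, that is, of nontrivial elements central in some Sylow $r$-subgroup. By Lemma \ref{lem:classes} and \eqref{eq:Gbounds},
\begin{equation}\label{eq:root}
|S|<(|Y|/2)^{8/3},\qquad |S|_2\le(|Y|/2)_2^2,\qquad |S|_3<|Y|_3^2.
\end{equation}
The number $|Y|$ is $q-1$ times the index of the parabolic subgroup normalizing a long root subgroup. Let $D$ be the dimension of the algebraic group, and $\delta$ the dimension of its class of long root elements:
\[
\begin{array}{c|ccccccccc}
 &A_k&B_k&C_k&D_k&G_2&F_4&E_6&E_7&E_8\\ \hline
D&k^2+2k&2k^2+k&2k^2+k&2k^2-k&14&52&78&133&248\\
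\delta&2k&4k-4&2k&4k-6&6&16&22&34&58
\end{array}
\]
For $q\ge11$ the order formulae give $|Y|<2q^\delta$ and $|S|>0.98q^D/(q+1)>q^{D-4/3}$, in both the twisted and the untwisted cases. So the first inequality of \eqref{eq:root} gives $3D-4<8\delta$. This leaves the types $A_3$, $B_3$, $G_2$ and $C_2$. Writing $x=(q^2-1)_2\ge8$, for the first three we have
\[
\begin{array}{c|c|c|c}
S&|Y|&(|Y|/2)_2&|S|_2\\ \hline
\PSL_4^\epsilon(q)&(q^4-1)(q^2+\epsilon q+1)&x&\ge2x^2\\
\Omega_7(q)&(q^2+1)(q^6-1)&x&x^3\\
G_2(q)&q^6-1&x/2&x^2
\end{array}
\]
and the second inequality of \eqref{eq:root} fails. Finally, if $S=\PSp_4(q)$, then $|Y|=q^4-1$ and $|S|_3=(q^2-1)_3^2=|Y|_3^2$, so the third inequality fails.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

We have not determined the values of $u$ for which a quadrangle of order $(u,u^2)$ can have a point regular group. For these parameters $\pi_1$ is empty, so parts (i) and (iv) of Corollary \ref{cor:basic} give no information. Whether any values other than $u=2$ and $u=8$ occur is left open.

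\end{document}
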